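# How much can a union bound prove?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The union bound logic aHL of Barthe, Gaboardi, Grégoire, Hsu and Strub derives bounds on the failure probability of randomized programs, and its main theorem is soundness. We prove the optimal converse. After two necessary repairs to the rules, a program with $n$ samplings and failure probability $p$ has a derivation with index $np^{1/n}$, and this is best possible. If the failure budget may be tracked separately along each execution, we characterize the derivable judgments exactly, and the optimal index becomes $(n!\,p)^{1/n}$.

We then let a proof distinguish $k$ cases at each sampling, where a union bound distinguishes two. The optimal index is $\mathcal N(\mathcal N^{-1}(p)+\pi\sqrt n/k)+o(1)$ as $n\to\infty$, where $\mathcal N$ is the standard normal distribution function. With no bound on $k$, every index above $p$ is derivable, even for programs with arbitrary loops and external adversaries.

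## 1 Introduction

A common way to analyze a randomized algorithm is to name a bad event for each random choice, add up their probabilities, and reason deterministically on the assumption that none occurs. Barthe et al. [4] turned this method into the program logic aHL. A judgment
$$\vdash_\beta c:\Phi\Longrightarrow\Psi$$
claims that, from any memory satisfying $\Phi$, the program $c$ ends outside $\Psi$ with probability at most $\beta$. The assertions describe single memories, so probability enters only through the index $\beta$ and through tail bounds for the primitive distributions. Their main theorem says that derivable judgments are valid.

Soundness does not tell a user which true bounds can be proved. Later work observed that union bound reasoning is incomplete [1, 2, 18], and completeness is known for systems that compute expectations [5, 11]. To our knowledge, it was not known whether a small failure probability guarantees a small derivable index, or how much of the power of expectations a proof really needs.

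We answer both questions. The table gives the best index that can be guaranteed for a program with $n$ samplings and failure probability $p$. Entries are capped at $1$, and each comes with a matching lower bound.

| Proof method | Optimal index | Result |
|---|---|---|
| aHL | $n\,p^{1/n}$ | Theorem 3 |
| union bounds, budget tracked per execution | $(n!\,p)^{1/n}$ | Theorem 8 |
| $k$ cases per sampling, $p\to0$ | $\Theta(p^{1/a_n})$, with $a_n\sim((k-1)n)^{1/(k-1)}$ | Theorem 9 |
| $k$ cases per sampling, $n\to\infty$ | $\mathcal N(\mathcal N^{-1}(p)+\pi\sqrt n/k)+o(1)$ | Theorem 9 |
| finitely many cases, any program | every index above $p$ | Theorem 5 |

The second row rests on a min–max theorem (Theorem 7), which strengthens soundness to an equivalence. It also gives a simple way to show that a true judgment has no union bound proof. As an example, we show that the constant in the accuracy bound for Report-noisy-max in [4] cannot be improved in aHL, although it is twice the true constant for two candidates.

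## 2 The union bound logic

We first recall the language and the rules, and then state the converse to soundness. Proofs for this section and the next are in the appendix.

### 2.1 Language

Commands are those of [4]:
$$c::=\mathsf{skip}\mid x\leftarrow e\mid x\xleftarrow{\$}d(e)\mid c;c\mid \mathsf{if}\ e\ \mathsf{then}\ c\ \mathsf{else}\ c\mid\mathsf{while}\ e\ \mathsf{do}\ c\mid x\leftarrow\mathcal A(e).$$
Internal procedures are non-recursive, and we inline them. Primitive distributions are discrete and have weight one. Our lower bounds may use any finitely supported distribution as a primitive.

An external procedure $\mathcal A$ is an adversary. It may be randomized and keep state between calls, but it sees only the arguments of the calls. Given an implementation of the external procedures, a command maps a memory $m$ to a sub-distribution $[\![c]\!](m)$ over memories. We write
$$\mathsf{err}(c,m,\Psi)=\Pr_{[\![c]\!](m)}[\neg\Psi].$$

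**Definition 1 (Validity).** The judgment $c:\Phi\Longrightarrow\Psi$ is *valid at* $\beta$ if $\mathsf{err}(c,m,\Psi)\le\beta$ for all $m\models\Phi$ and all implementations of the external procedures.

Completeness of a Hoare logic is always relative to its assertion language [7]. We take the extensional view: an assertion is any set of memories, and a loop variant is any function from memories to $\mathbb N$. Our lower bounds therefore hold for every assertion language.

### 2.2 Logic

The rules are as follows.

- **[Skip]**, **[Assn]**: $\vdash_0\mathsf{skip}:\Phi\Rightarrow\Phi$ and $\vdash_0x\leftarrow e:\Phi[e/x]\Rightarrow\Phi$.
- **[Rand]**: every valid judgment about a single sampling is an axiom.
- **[Seq]**: from $\vdash_\beta c:\Phi\Rightarrow\Theta$ and $\vdash_{\beta'}c':\Theta\Rightarrow\Psi$, infer $\vdash_{\beta+\beta'}c;c':\Phi\Rightarrow\Psi$.
- **[If]**: from $\vdash_\beta c:\Phi\wedge e\Rightarrow\Psi$ and $\vdash_\beta c':\Phi\wedge\neg e\Rightarrow\Psi$, infer $\vdash_\beta\mathsf{if}\ e\ \mathsf{then}\ c\ \mathsf{else}\ c':\Phi\Rightarrow\Psi$.
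- **[While]**: suppose $\Phi\wedge e$ implies $e_v>0$. From $\vdash_\beta c:\Phi\wedge e\Rightarrow\Phi$ and, for all $\eta>0$, $\vdash_0c:\Phi\wedge e\wedge e_v=\eta\Rightarrow e_v<\eta$, infer $\vdash_{\ell\beta}\mathsf{while}\ e\ \mathsf{do}\ c:\Phi\wedge e_v\le\ell\Rightarrow\Phi\wedge\neg e$.
- **[Weak]**: strengthen the precondition, weaken the postcondition, or increase the index.
- **[Frame]**: $\vdash_0c:\Phi\Rightarrow\Phi$ if $\Phi$ does not depend on variables modified by $c$.
- **[And]**: from $\vdash_\beta c:\Phi\Rightarrow\Psi$ and $\vdash_{\beta'}c:\Phi\Rightarrow\Psi'$, infer $\vdash_{\beta+\beta'}c:\Phi\Rightarrow\Psi\wedge\Psi'$.
- **[Or]**: from $\vdash_\beta c:\Phi\Rightarrow\Psi$ and $\vdash_\beta c:\Phi'\Rightarrow\Psi$, infer $\vdash_\beta c:\Phi\vee\Phi'\Rightarrow\Psi$.
- **[False]**: $\vdash_1c:\Phi\Rightarrow\bot$.

We depart from the rules printed in [4] in two places. Each change strengthens the system, and without either one no converse can hold.

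**The loop guard.** The printed [While] requires $\vdash_\beta c:\Phi\Rightarrow\Phi$, without the guard $e$. Then $\mathsf{while}\ i<1\ \mathsf{do}\ i\leftarrow i+1:\ i=0\Rightarrow i=1$ has no derivation with index below $1$. Indeed, an invariant containing $i=0$ must contain $i=2$, and the structural rules cannot remove that memory from the postcondition.

**External calls.** The printed rule is $\vdash_0x\leftarrow\mathcal A(e):\forall v.\Psi[v/x]\Rightarrow\Psi$. Consider the guessing game (see also [15])
$$x\xleftarrow{\$}\mathrm{Unif}\{1,\dots,M\};\ y\leftarrow\mathcal A():\ \top\Longrightarrow x\ne y,$$
which is valid at $1/M$. A derivation using the printed rule remains a derivation when the call is replaced by $y\leftarrow x$. Its index is therefore at least $1$.

We instead give the adversary's strategy a name. Let $h$ be a ghost list of calls. Let $\alpha$ be a read-only ghost variable that ranges over functions from lists of calls to answers. We treat $x\leftarrow\mathcal A(e)$ as
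$$h\leftarrow h\cdot(\mathcal A,e);\quad x\leftarrow\alpha(h).$$
Intermediate assertions may mention $\alpha$ and $h$. The printed rule follows from [Assn], [Seq] and [Weak].

**Lemma 2.** If $\Phi$ and $\Psi$ do not mention $\alpha$ or $h$, this translation preserves and reflects validity at every index.

From now on we regard all programs as translated. Every result below thus covers interactive programs, with the notion of validity used in [4].

### 2.3 A converse to soundness

The rule [While] needs a bound on the number of iterations. Say that a loop *has bound* $\ell$ if some function $e_v$ from memories to $\{0,\dots,\ell\}$ has the following property: from any memory satisfying the guard, $e_v$ is positive, and every terminating execution of the body decreases it. A for-loop with a constant bound is the typical example.

For commands whose loops all have bounds, the *size* $|c|$ counts samplings. It is $0$ for $\mathsf{skip}$ and assignments, and $1$ for a sampling. It adds over sequences and takes the maximum over branches. A loop with bound $\ell$ and body $c$ has size $\ell|c|$.

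**Theorem 3 (Optimal converse).** Let $n\ge1$.

1. If $|c|\le n$ and $c:\Phi\Longrightarrow\Psi$ is valid at $p$, then $\vdash_{np^{1/n}}c:\Phi\Longrightarrow\Psi$.
2. For each $p\in(0,1)$, some judgment with $|c|=n$ is valid at $p$ and has no derivation with index below $\min(1,np^{1/n})$.

The example in part 2 exploits the fact that [While] charges all iterations equally. We next ask how much of the loss is due to such accounting, and how much to the union bound itself.

## 3 Logics with a budget

Barthe et al. also embed aHL into ordinary Hoare logic, using a ghost variable that records the index. We use a liberal form of this idea, in which the amount spent at a sampling may depend on the current state.

### 3.1 Rules

Let $b\in[0,1]$ be a ghost variable holding the remaining budget. The value $b=1$ marks an execution that the proof has abandoned. At a sampling, the proof assigns a new budget $g(v)$ to each outcome $v$. Write $s\oplus t=\min(1,s+t)$.

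**Definition 4.** Let $\mu$ be a distribution and $g:\operatorname{supp}\mu\to[0,1]$. At budget $b$, the function $g$ is

- *$\cup$-affordable* if $g$ equals a constant $t$ on a set $\Theta$, equals $1$ elsewhere, and $t\oplus\mu(\neg\Theta)\le b$;
- *$k$-affordable*, for $k\ge2$, if $g$ takes at most $k$ values and $\mathbb E_\mu g\le b$;
- *fin-affordable* if $g$ takes finitely many values and $\mathbb E_\mu g\le b$.

The first condition is a union bound: pay for one bad event and keep the rest. The second needs only $k-1$ tail bounds of the kind supplied by [Rand]. Indeed, if $g$ has values $t_1<\dots<t_k$, then
$$\mathbb E g=t_1+\sum_{i<k}(t_{i+1}-t_i)\Pr[g>t_i].$$

For $G\in\{\cup,2,3,\dots,\mathrm{fin}\}$, the logic $G$ has assertions on pairs $(m,b)$. It has the usual partial-correctness rules for skip, assignment, sequencing, conditionals, loops and consequence, and one more rule.

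- **[Sample]**: infer $\{P\}\ x\xleftarrow{\$}d(e)\ \{Q\}$ if, for each $(m,b)\in P$, some $g$ that is $G$-affordable at $b$ for the distribution $[\![d(e)]\!]_m$ satisfies $(m[x\leftarrow v],g(v))\in Q$ for all outcomes $v$.

For $\beta\in[0,1]$, we write $\vdash^G_\beta c:\Phi\Longrightarrow\Psi$ if $\{\Phi\wedge b=\beta\}\ c\ \{\Psi\vee b=1\}$ is derivable. Loops need neither a bound nor a termination proof.

**Theorem 5 (Soundness and completeness).** For every judgment and every $\beta\in[0,1]$,
$$\vdash_\beta\ \implies\ \vdash^\cup_\beta\ \implies\ \vdash^2_\beta\ \implies\ \vdash^3_\beta\ \implies\cdots\implies\ \vdash^{\mathrm{fin}}_\beta\ \implies\ \text{valid at }\beta .$$
Conversely, a judgment valid at $\beta$ is derivable in the logic fin at every index in $(\beta,1]$.

To measure the loss of a logic, let $\delta_G(c,m,\Psi)$ be the infimum of the indices derivable in $G$ with precondition $\{m\}$. Define
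$$L_G(n,p)=\sup\{\delta_G(c,m,\Psi):\ \mathsf{err}(c,m,\Psi)\le p\text{ and every run of $c$ from $m$ samples at most $n$ times}\}.$$
Singleton preconditions lose no generality: by Lemma 11, a judgment is derivable in $G$ exactly when it is derivable from each memory in its precondition.

### 3.2 Union bounds

A run *fails* if it terminates outside $\Psi$. In particular, infinite runs do not fail.

**Definition 6 (Rank).** A *ranking* chooses a total order on the outcomes of each sampling, depending on the run so far. The rank of an outcome is the total probability of the outcomes before it. The rank of a run is the sum of the ranks of its outcomes. With $\inf\emptyset=\infty$, put
$$\mathsf{rk}(c,m,\Psi)=\min\Big(1,\ \sup_{\text{rankings}}\ \inf_{\text{non-failing runs}}\ \operatorname{rank}(\text{run})\Big).$$

**Theorem 7 (Min–max).** For every program, $\vdash^\cup_\beta c:\Phi\Longrightarrow\Psi$ if and only if $\mathsf{rk}(c,m,\Psi)\le\beta$ for all $m\models\Phi$.

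A single ranking can therefore refute all union bound proofs of a judgment at once.

Intuitively, a ranking generates the $n$ samples from a point of the cube $[0,1]^n$. The failure probability is the volume of the failing region, while the rank is the size of the largest simplex $\{u_1+\dots+u_n<\beta\}$ inside that region. This simplex has volume $\beta^n/n!$, which suggests the next result.

**Theorem 8.** For all $n\ge1$ and $p\in(0,1)$, we have $L_\cup(n,p)=\min\big(1,(n!\,p)^{1/n}\big)$.

Since $(n!)^{1/n}\ge n/e$, per-execution accounting improves the worst case of aHL by a factor of at most $e$.

The parameter $n$ cannot be replaced by the expected number of samplings. Toss a fair coin until the first tail, at most $n$ times, and fail if there is no tail. The expected number of tosses is below $2$ and the failure probability is $2^{-n}$. Yet ranking heads first shows that no index below $1/2$ is derivable.

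### 3.3 From two cases to completeness

The remaining loss comes from splitting each sampling into only two cases. The following theorem measures what further cases gain.

**Theorem 9.**

1. For $k\ge2$, define $a_1=1$ and $a_{j+1}=a_j+1/(1+a_j+\dots+a_j^{k-2})$. For all $n\ge1$ and $p\in(0,1)$,
$$(2k)^{1-n}\,p^{1/a_n}\ \le\ L_k(n,p)\ \le\ k^{n-1}\,p^{1/a_n}.$$
2. For each $p\in(0,1)$,
$$\lim_{n\to\infty}\ \sup_{k\ge2}\ \Big|L_k(n,p)-\mathcal N\Big(\mathcal N^{-1}(p)+\frac{\pi\sqrt n}{k}\Big)\Big|=0 .$$

For $k=2$ we have $a_n=n$. In general $a_{j+1}^{k-1}-a_j^{k-1}\to k-1$, so $a_n\sim((k-1)n)^{1/(k-1)}$. Already a third case lowers $a_n$ from $n$ to about $\sqrt{2n}$.

Since $a_2=k/(k-1)>1$, no fixed $k$ gives completeness up to a constant factor, even for two samplings. Part 2 locates the threshold for long programs. The loss vanishes when $k/\sqrt n\to\infty$, and in the worst case nothing nontrivial can be proved when $k/\sqrt n\to0$.

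## 4 Accuracy for Report-noisy-max

Report-noisy-max adds independent discrete Laplace noise to the score of each candidate in a set $\mathcal R$ and returns the apparent winner. The noise $N$ satisfies $\Pr[N=j]=\frac{1-\lambda}{1+\lambda}\lambda^{|j|}$, where $\lambda=e^{-\epsilon/2}$. In [4], the winner's score is claimed to be within $\frac4\epsilon\ln(|\mathcal R|/\beta)$ of the best score, except with probability $\beta$. Our results identify where the constant $4$ comes from.

**Proposition 10.** Fix $\epsilon$, take two candidates with arbitrary scores, and let $\beta\to0$.

1. The error term $(2/\epsilon+o(1))\ln(1/\beta)$ is valid at $\beta$.
2. Any error term derivable at $\beta$ in aHL or in the logic $\cup$ is at least $\frac4\epsilon\ln(1/\beta)-O(1)$.
3. With $k$ cases, the error term $\big(\frac{2k}{(k-1)\epsilon}+o(1)\big)\ln(1/\beta)$ is derivable at $\beta$.

*Proof.* Let $N_1$ and $N_2$ be the noises of the better and the worse candidate. For $j\ge0$, convolution gives
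$$\Pr[N_2-N_1=j]=\Big(\tfrac{1-\lambda}{1+\lambda}\Big)^2\lambda^j\Big(j+1+\tfrac{2\lambda^2}{1-\lambda^2}\Big).$$
An error of $D$ or more therefore has probability $p=O((1+D)e^{-\epsilon D/2})$. This proves part 1. Part 3 follows from $L_k(2,p)\le kp^{1-1/k}$.

For part 2, let the scores differ by a non-integer $D$ just above the error term. Order the outcomes of $N_1$ increasingly and those of $N_2$ decreasingly. A non-failing run has $N_2-N_1<D$, so $N_2<D/2$ or $-N_1<D/2$. Its rank is thus at least $\Pr[N>D/2]\ge\lambda^{D/2+1}/(1+\lambda)$. By Theorems 5 and 7, this quantity is at most $\beta$. ∎

## 5 Related work

The logic aHL and the idea of tracking its index in ghost code are due to Barthe et al. [4]. It has been embedded into the assertion-based logic Ellora [3] and into a Kleene algebra [9]. Smith, Hsu and Albarghouthi [18] automate union bound proofs and compare their technique with aHL. These works concern soundness or translations between systems. Barthe et al. [2] point out that both aHL and that automated technique miss concentration inequalities, but do not quantify the loss.

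Reasoning with expectations goes back to Kozen [12] and is developed by McIver and Morgan [16]. Batz et al. [5] prove relative completeness for an explicit language of expectations, and Li, Han and He [14] give a complete rule based on trace abstraction. The closest system to our budget logics is Eris [1], whose sampling rule redistributes error credits by any function with the right expectation. Our rule [Sample] is that rule with a restriction on the function.

Hostert et al. [11] prove Eris complete for closed programs, and Elton [15] extends Eris to reason about secrets hidden from adversaries. The completeness half of Theorem 5 is the standard expectation argument combined with rounding. Its extension to adversaries, in our first-order language, uses the classical device of fixing the adversary's coins in advance [13]. The main novelty here is in the exact losses and the min–max theorem.

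The upper bound in Theorem 3 uses the same Markov argument as an observation of Canetti et al. [6], that an $r$-round public-coin proof with soundness error $\mu$ has round-by-round soundness error $\mu^{1/r}$. The functional $\min_t(t+\Pr[f>t])$ used below is a form of the Ky Fan metric. The proof of Theorem 9(2) borrows from high-resolution quantization [10]. Its Gaussian potential is modelled on the theory of the maximal variation of bounded martingales [8, 17].

## 6 Conclusion and perspective

The soundness theorem for aHL has an optimal converse with an $n$-th root loss. Better accounting changes that loss only by a constant factor. Removing it requires many more than $\sqrt n$ cases per sampling, and that many suffice.

Some limits remain. Our upper bounds use extensional assertions, so they show that derivations exist, but not that they are short or easy to find. Theorem 9 determines the exponent for small $p$ and the limit for large $n$, but not the exact value of $L_k(n,p)$.

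## A Operational semantics

### A.1 External calls

*Proof of Lemma 2.* Each choice of $\alpha$ and of the initial value of $h$ is realized by a deterministic implementation that stores $h$ in its own state. So validity of the original judgment implies validity of the translation.

Conversely, fix an implementation and an initial memory. If a call can diverge, assign its missing mass to an arbitrary answer. This can only increase the failure probability.

The lists of calls that occur with positive probability form a countable tree. Going down this tree, draw a state and an answer for each node, by applying the implementation to the node's last call and the parent's state, with fresh randomness. The answers define a random strategy $\alpha$, chosen arbitrarily off the tree and independent of the program's samples.

An execution follows one branch and visits each node at most once. Running the translation against $\alpha$, with $h$ initially empty, therefore reproduces the original distribution of internal memories. So the original failure probability is an average of failure probabilities of the translation. ∎

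### A.2 Configurations and safe budgets

Fix a postcondition $\Psi$. A *configuration* $\sigma=(K,m)$ consists of a list $K$ of commands still to be run and a memory $m$. There are three kinds.

- If $K$ is empty, $\sigma$ is *final*. It is *bad* if moreover $m\not\models\Psi$.
- If $K$ starts with a sampling, $\sigma$ is *random*. It has a distribution $\mu$ and a successor $\sigma_v$ for each $v\in\operatorname{supp}\mu$.
- Otherwise $\sigma$ has a single successor $\sigma'$, given by the usual small-step rules. In particular, a loop $W$ with body $c$ steps from $W\cdot K$ to $c\cdot W\cdot K$ or to $K$, according to its guard.

Let $\mathsf{err}(\sigma)$ be the probability of reaching a bad configuration. For $\sigma=([c],m)$ this is $\mathsf{err}(c,m,\Psi)$. We have $\mathsf{err}(\sigma)=\mathsf{err}(\sigma')$ at deterministic steps and $\mathsf{err}(\sigma)=\mathbb E_\mu\mathsf{err}(\sigma_v)$ at random steps.

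A set $S$ of pairs $(\sigma,b)$ is a *$G$-invariant* if each $(\sigma,b)\in S$ satisfies the following conditions.

1. If $\sigma$ is bad, then $b=1$.
2. If $\sigma$ steps deterministically, then $(\sigma',b)\in S$.
3. If $\sigma$ is random, then some $g$ that is $G$-affordable at $b$ has $(\sigma_v,g(v))\in S$ for all $v$.

A pair is *$G$-safe* if it lies in some $G$-invariant. The safe pairs themselves form an invariant. Increasing $b$ preserves safety, and $(\sigma,1)$ is always safe.

**Lemma 11.** $\vdash^G_\beta c:\Phi\Longrightarrow\Psi$ if and only if $(([c],m),\beta)$ is $G$-safe for all $m\models\Phi$.

*Proof.* Let $P_K=\{(m,b):((K,m),b)\text{ is safe}\}$. By induction on $c$, the triple $\{P_{c\cdot K}\}\,c\,\{P_K\}$ is derivable for every $K$:

- For a sampling, condition 3 is the premise of [Sample].
- For a loop $W$ with body $c'$, take $P_{W\cdot K}$ as loop invariant. Condition 2 gives $P_{W\cdot K}\wedge e\subseteq P_{c'\cdot W\cdot K}$ and $P_{W\cdot K}\wedge\neg e\subseteq P_K$.
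- The other cases follow directly from condition 2.

By condition 1, $P_{[\,]}$ implies $\Psi\vee b=1$. This proves the "if" direction.

Conversely, let $S$ contain $(([c_1,\dots,c_r],m),b)$ whenever there are derivable triples $\{P_{i-1}\}\,c_i\,\{P_i\}$ with $(m,b)\in P_0$ and $P_r\subseteq(\Psi\vee b=1)$. Up to uses of consequence, the derivation for $c_1$ ends with the rule for its outermost constructor. That rule supplies such a chain for each successor, and in the case of a sampling it also supplies $g$. Hence $S$ is an invariant. ∎

The next lemma reduces our upper bounds to statements about one sampling.

**Lemma 12.** Let $\varphi_0,\dots,\varphi_n:[0,1]\to[0,1]$ be nondecreasing, with $\varphi_j(1)=1$. Suppose that for every $1\le j\le n$, every $\mu$ and every $Y:\operatorname{supp}\mu\to[0,1]$, some $g\ge\varphi_{j-1}(Y)$ is $G$-affordable at $\varphi_j(\mathbb E Y)$. For $j=1$, this is required only of $\{0,1\}$-valued $Y$. Then $L_G(n,p)\le\varphi_n(p)$.

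*Proof.* Consider the pairs $(\sigma,b)$ such that, for some $j\le n$, every run from $\sigma$ samples at most $j$ times and $b\ge\varphi_j(\mathsf{err}(\sigma))$. Conditions 1 and 2 are clear. For condition 3, apply the hypothesis to $Y(v)=\mathsf{err}(\sigma_v)$. When $j=1$, the runs from $\sigma_v$ are deterministic, so $Y$ is $\{0,1\}$-valued. ∎

## B Soundness and completeness proofs

We use two elementary facts about a discrete distribution $\mu$.

**(F1)** For any total order on $\operatorname{supp}\mu$, any nonempty $\Theta\subseteq\operatorname{supp}\mu$ and any $\varepsilon>0$, some $v\in\Theta$ has rank at most $\mu(\neg\Theta)+\varepsilon$. To see this, take the least element of a nonempty finite subset of $\Theta$ that omits mass at most $\varepsilon$ from $\Theta$.

**(F2)** For $f:\operatorname{supp}\mu\to[0,1]$, the minimum
$$U(f)=\min_{0\le t\le1}\big(t+\mu\{f>t\}\big)\le1$$
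is attained, by lower semicontinuity in $t$. For a minimizer $t$, let $g$ equal $t$ on $\{f\le t\}$ and $1$ elsewhere. Then $g\ge f$, and $g$ is $\cup$-affordable at $U(f)$.

*Proof of Theorem 7.* Extend $\mathsf{rk}$ to configurations. By Lemma 11, it suffices to show that $(\sigma,b)$ is $\cup$-safe if and only if $\mathsf{rk}(\sigma)\le b$.

Suppose $(\sigma,b)$ is safe. We may assume $b<1$. Fix a ranking and $\varepsilon>0$, and build a run through safe pairs as follows. At the $i$-th sampling, with current budget $b'<1$, safety gives $t$ and $\Theta$ with $t+\mu(\neg\Theta)\le b'$. In particular $\Theta$ is nonempty. By (F1), choose $v\in\Theta$ of rank at most $b'-t+\varepsilon2^{-i}$, and continue with budget $t$. The budget stays below $1$, so the run does not fail. The bounds on the ranks telescope to at most $b+\varepsilon$. Hence $\mathsf{rk}(\sigma)\le b$.

Conversely, we show that $\{(\sigma,b):\mathsf{rk}(\sigma)\le b\}$ is an invariant. Conditions 1 and 2 are clear. At a random $\sigma$, let $f(v)=\mathsf{rk}(\sigma_v)$. Order the outcomes by decreasing $f$, breaking ties arbitrarily. After outcome $v$, use a ranking under which every non-failing run from $\sigma_v$ has rank at least $f(v)-\varepsilon$. A non-failing run through $v$ then has rank at least
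$$\mu\{f>f(v)\}+f(v)-\varepsilon\ \ge\ U(f)-\varepsilon .$$
So $\mathsf{rk}(\sigma)\ge U(f)$, and (F2) gives condition 3. ∎

*Proof of Theorem 5.* The middle implications hold because each affordability condition implies the next.

**Soundness of fin.** Start from a safe pair and update the budget by the chosen $g$ at each sampling. The budgets form a nonnegative supermartingale that equals $1$ on reaching a bad configuration. So the failure probability is at most the initial budget.

**Completeness of fin.** The pairs with $b>\mathsf{err}(\sigma)$ or $b=1$ form an invariant. Only condition 3 with $b>\mathsf{err}(\sigma)$ needs an argument. Choose an integer $M$ with $1/M\le b-\mathsf{err}(\sigma)$, and take
$$g(v)=\min\big(1,\ (\lfloor M\,\mathsf{err}(\sigma_v)\rfloor+1)/M\big).$$
Then $\mathbb Eg\le b$, and for each $v$ either $g(v)>\mathsf{err}(\sigma_v)$ or $g(v)=1$.

**From aHL to $\cup$.** We first show that
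$$\mathsf{rk}(c,m,\Psi\wedge\Psi')\le\mathsf{rk}(c,m,\Psi)+\mathsf{rk}(c,m,\Psi').\tag{1}$$
Consider the pairs $(\sigma,b\oplus b')$ where $(\sigma,b)$ is $\cup$-safe for $\Psi$ and $(\sigma,b')$ is $\cup$-safe for $\Psi'$. They form an invariant for $\Psi\wedge\Psi'$. Indeed, at a bad configuration one of $b,b'$ is $1$. At a sampling, $g\oplus g'$ equals $t\oplus t'$ on $\Theta\cap\Theta'$ and $1$ elsewhere, so it is affordable at $b\oplus b'$. Theorem 7 now gives (1).

Next we show, by induction on a derivation of $\vdash_\beta c:\Phi\Rightarrow\Psi$, that $\mathsf{rk}(c,m,\Psi)\le\beta$ for all $m\models\Phi$. We may assume $\beta<1$. Fix a ranking.

- **[Skip], [Assn], [Frame].** No run fails. By (F1) with $\Theta=\operatorname{supp}\mu$ at each sampling, some run has arbitrarily small rank.
- **[Rand].** Apply (F1) to the outcomes that satisfy $\Psi$.
- **[If], [Or], [Weak], [False].** These are immediate.
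- **[And].** This is (1).
- **[Seq].** Take a run of the first command that does not fail $\Theta$ and whose rank exceeds the first index by at most $\varepsilon$. If it is infinite, we are done. Otherwise it ends in $\Theta$, and we append such a run of the second command. The ranks add.
- **[While].** By (1), from a memory in $\Phi\wedge e\wedge e_v=\eta$, the body has $\mathsf{rk}$ at most its index for the postcondition $\Phi\wedge e_v<\eta$. Concatenate at most $\ell$ runs as for [Seq].

Theorem 7 completes the proof. ∎

The strict inequality in the completeness statement is necessary. Sample a geometric $x$ and then fail with probability $2^{-x}$. At the exact index, soundness forces $g(x)=2^{-x}$, which takes infinitely many values.

## C Proof of Theorem 3

### C.1 Upper bound

The case $p\ge1$ follows from [False]. Fix $s\in[0,1)$, and write $x\preceq j$ to mean that $x\le s^j$ and $x<1$, with the convention $0^0=1$. If $x\preceq j$ and $j'\le j$, then $x\preceq j'$.

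**Lemma 13.** Let $\Theta=\{m':\mathsf{err}(c',m',\Psi)\preceq j\}$. If $\mathsf{err}(c;c',m,\Psi)\preceq i+j$, then $\mathsf{err}(c,m,\Theta)\preceq i$.

*Proof.* Let $q=\mathsf{err}(c,m,\Theta)$, and assume $q>0$. If $j=0$, then $c'$ fails with probability $1$ outside $\Theta$, so $q\le\mathsf{err}(c;c',m,\Psi)$. If $j\ge1$, then $c'$ fails with probability greater than $s^j$ outside $\Theta$. Hence $qs^j<s^{i+j}$, which gives $q<s^i$. ∎

We prove by induction on $c$ that, for all $s\in[0,1)$ and all $\Psi$,
$$\vdash_{|c|s}\ c:\ \{m:\mathsf{err}(c,m,\Psi)\preceq|c|\}\Longrightarrow\Psi.\tag{2}$$
Part 1 then follows by taking $s=p^{1/n}$ and applying [Weak].

For $\mathsf{skip}$ and assignments, an error below $1$ is zero. For a sampling, use [Rand]. For a sequence, use the assertion $\Theta$ of Lemma 13 in [Seq]. For a conditional, use [If] and [Weak].

Now let $W$ be a loop with guard $e$, body $c$, variant $e_v$ and bound $\ell$. Put $r=|c|$ and
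$$I=\{m:\mathsf{err}(W,m,\Psi)\preceq r\,e_v(m)\}.$$
Take $m\in I\wedge e$, with $e_v(m)=\eta\ge1$. From $m$, the commands $W$ and $c;W$ have the same semantics. Lemma 13 gives $\mathsf{err}(c,m,\Theta)\preceq r$, where $\Theta=\{m':\mathsf{err}(W,m',\Psi)\preceq r(\eta-1)\}$.

Every output of $c$ has $e_v\le\eta-1$, so the outputs in $\Theta$ lie in $I$. Thus $\mathsf{err}(c,m,I)\preceq r$, and the induction hypothesis gives $\vdash_{rs}c:I\wedge e\Rightarrow I$. The induction hypothesis with $s=0$ gives the premises about the variant. So [While] yields $\vdash_{\ell rs}W:I\Rightarrow I\wedge\neg e$. Finally, the precondition in (2) implies $I$, and $I\wedge\neg e$ implies $\Psi$.

### C.2 Lower bound

Let $s=p^{1/n}$, let $i$ range over $\mathbb N$, and consider
$$W=\mathsf{while}\ i<n\ \mathsf{do}\ \big(x\xleftarrow{\$}\mathrm{Bern}(s);\ y\leftarrow y\wedge x;\ i\leftarrow i+1\big).$$
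Then $|W|=n$, and $W:i=0\wedge y\Longrightarrow\neg y$ is valid at $p$. Let $m_0$ satisfy the precondition, and let $m^*$ be the final memory when all samples are true.

We claim that any derivable judgment about $W$ whose precondition contains $m_0$ and whose postcondition excludes $m^*$ has index at least $\min(1,ns)$. The proof is by induction on the derivation. For [Weak], [And] and [Or], one premise has the same two properties. The rule [Frame] cannot exclude $m^*$, and [False] has index $1$.

For [While], suppose the index $\ell\beta$ is below $1$. The guard holds at $m_0$, so $\ell\ge1$ and hence $\beta<1$. By soundness of the premises, from each memory in $\Phi\wedge e$ some outcome of the body stays in $\Phi$, and every outcome decreases $e_v$. The loop makes $n$ iterations, so $\ell\ge n$.

If $\beta<s$, the outcome "true" must stay in $\Phi$ at every iteration. This would put $m^*$ in the postcondition. Hence $\beta\ge s$ and $\ell\beta\ge ns$. ∎

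## D Proofs of the optimal bounds

### D.1 Proof of Theorem 8

**Upper bound.** Apply Lemma 12 with $\varphi_0(y)=y$ and $\varphi_j(y)=\min(1,(j!\,y)^{1/j})$. For $j=1$, take $g=Y$.

For $j\ge2$, let $f=\varphi_{j-1}(Y)$ and $u=U(f)$. By the definition of $U$, we have $\mu\{f>t\}\ge u-t$ for $t\in[0,1]$. Therefore
$$\mathbb EY\ \ge\ \frac{\mathbb Ef^{\,j-1}}{(j-1)!}\ \ge\ \int_0^u\frac{t^{j-2}}{(j-2)!}\,(u-t)\,dt\ =\ \frac{u^j}{j!}.$$
So $u\le\varphi_j(\mathbb EY)$, and (F2) supplies $g$.

**Lower bound.** Let $M$ be large and put $u=(n!\,p)^{1/n}-n/M$. Sample $x_1,\dots,x_n$ uniformly from $\{0,\dots,M-1\}$, and fail if $\sum x_i<uM$.

Write $x_i=\lfloor MU_i\rfloor$ with $U_i$ uniform on $[0,1)$. Failure implies $\sum U_i<u+n/M$, so it has probability at most $(u+n/M)^n/n!=p$. In the natural order, the outcome $x$ has rank $x/M$, so every non-failing run has rank at least $u$. Apply Theorem 7 and let $M\to\infty$. ∎

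### D.2 Proof of Theorem 9(1)

To pass from $j$ to $j+1$, write $a=a_j$ and $A=a_{j+1}$, and define
$$\tau_i=1-\frac{1+a+\dots+a^{i-2}}{1+a+\dots+a^{k-2}}\qquad(1\le i\le k).$$
Then $1=\tau_1>\dots>\tau_k=0$, and direct substitution gives
$$A-a\tau_i+\tau_{i+1}=1\qquad(1\le i<k).\tag{3}$$

**Upper bound.** Apply Lemma 12 with $\varphi_0(y)=y$ and $\varphi_j(y)=\min(1,k^{j-1}y^{1/a_j})$. For the first step, take $g=Y$.

For the step from $j$ to $j+1$, take $g=0$ if $\mathbb EY=0$. Otherwise write $\mathbb EY=s^A$. Round $Y$ up to the nearest of the $k$ numbers $s^{a\tau_i}$, and let $g$ be $\varphi_j$ of the result. By Markov's inequality and (3),
$$\mathbb Eg\le k^{j-1}\Big(s^{\tau_1}+\sum_{i<k}\mu\{Y>s^{a\tau_i}\}\,s^{\tau_{i+1}}\Big)\le k^js .$$
Also $\mathbb Eg\le1$, so $g$ is affordable at $\varphi_{j+1}(\mathbb EY)$.

**Lower bound.** For each $j$ and $y\in(0,1]$, we construct a loop-free program with at most $j$ samplings per run, error at most $y$, and $\delta_k\ge C_jy^{1/a_j}$, where $C_j=(2k)^{1-j}$. All these programs report failure in the same flag. For $j=1$, fail with probability $y$.

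For $j+1$, write $y=s^A$ and sample $i\in\{0,\dots,k\}$ with
$$\mu(i)=s^{A-a\tau_i}/(2k)\quad(1\le i\le k).$$
The outcome $0$ receives the remaining mass, which is at least $1/2$. If $i=0$, succeed. Otherwise run the $j$-th program for the error $s^{a\tau_i}$. The total error is at most $k\cdot s^A/(2k)\le y$.

A function $g$ witnessing safety satisfies $g(i)\ge C_js^{\tau_i}$ for $i\ge1$. It takes at most $k$ values on $k+1$ outcomes, so $g(i)=g(i')$ for some $i<i'$. Thus $g(i)\ge C_js^{\tau_{i+1}}$, and
$$\mathbb Eg\ge\mu(i)\,C_js^{\tau_{i+1}}\ge C_js/(2k).$$
The last step uses (3) if $i\ge1$, and $\mu(0)\ge1/2$ if $i=0$. ∎

### D.3 Proof of Theorem 9(2)

By passing to subsequences, it suffices to treat sequences with $n\to\infty$ and $\sqrt n/k\to\gamma\in[0,\infty]$. We must show that $L_k(n,p)\to\mathcal N(\mathcal N^{-1}(p)+\pi\gamma)$.

We prove the upper bound for $\gamma<\infty$ and the lower bound for $0<\gamma<\infty$. In these cases $k\to\infty$. The remaining bounds follow from $p\le L_k(n,p)\le1$ and the fact that $L_k$ is nonincreasing in $k$.

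**Upper bound.** Fix $\kappa>\pi$ and $\eta\in(0,1/2)$. Define
$$x(y)=\mathcal N^{-1}\big(\eta+(1-2\eta)y\big),\qquad F(\theta,y)=\mathcal N(x(y)+\theta)+\eta,\qquad\theta_j=\sqrt{\eta^2+\kappa^2j/k^2}.$$
We verify the hypothesis of Lemma 12 for $\varphi_j=\min(1,F(\theta_j,\cdot))$ and all large $k$. Note that $F(\theta,1)\ge1$ for $\theta\ge0$.

For $j\le n$, the numbers $\theta_j$ lie in a fixed compact subinterval of $(0,\infty)$. On the product of this interval with $[0,1]$, the function $F$ is smooth. All estimates below are uniform on that product, with constants that do not depend on the parameter $\rho$ introduced later.

Put $A=\partial_yF$ and $B=-\frac12\partial_y^2F$. Differentiation gives
$$A=x'\,\mathcal N'(x+\theta)=(1-2\eta)e^{-\theta x-\theta^2/2},\qquad B=\tfrac12\theta x'A,\qquad\frac{A^2}{4B}=\frac{\partial_\theta F}{2\theta}.$$
In particular, $A$ and $B$ lie between positive constants, and $F$ is increasing and concave in $y$.

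Fix $j$ and $Y$, and let $y=\mathbb EY$. Abbreviate $F(\theta_{j-1},\cdot)$ to $F$, evaluate $A$ and $B$ at $(\theta_{j-1},y)$, and set $w=\kappa A/(2Bk)$. Since $\theta_j-\theta_{j-1}=(1+o(1))\kappa^2/(2\theta_{j-1}k^2)$, we obtain
$$\Delta:=F(\theta_j,y)-F(y)=(1+o(1))\,Bw^2 .$$
Let $T(z)=F(y)+A(z-y)-F(z)$ be the gap below the tangent at $y$. We will construct a random grid of at most $k$ points in $[0,1]$, containing $1$, such that the least grid point $R(z)\ge z$ satisfies
$$\mathbb E_{\text{grid}}\big[F(R(z))-F(z)\big]\le\Delta+T(z)\qquad\text{for all }z\in[0,1].\tag{4}$$
This suffices. Averaging (4) over $z=Y$ shows that some grid has $\mathbb EF(R(Y))\le F(y)+\Delta=F(\theta_j,y)$. We can then take $g=\min(1,F(R(Y)))$.

To construct the grid, fix a small $\rho>0$, and let $H=\lceil\rho^{-3}\rceil$ and $k'=k-H$. Choose $\xi$ uniformly in $[0,\pi/k')$. The grid consists of the points $1/H,2/H,\dots,1$, together with all $z\in[0,1]$ for which
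$$\arctan\frac{z-y}{w}\in\xi+\frac{\pi}{k'}\mathbb Z .$$
There are at most $k'$ points of the second kind. The distance $d=R(z)-z$ is always at most $\rho^3$.

Suppose first that $|z-y|>\rho$. Then $F(R(z))-F(z)=O(\rho^3)$, while $T(z)$ is at least a positive constant times $\rho^2$. So (4) holds when $\rho$ is small.

Suppose now that $|z-y|\le\rho$. Let $\omega$ be the increase of $\arctan((\cdot-y)/w)$ from $z$ to $R(z)$. It is at most the distance to the next point of the shifted lattice, which is uniform on $[0,\pi/k')$. Hence $\omega\le\pi/k'$ and $\mathbb E\omega\le\pi/(2k')$. By the mean value theorem, for some $\zeta\in[z,R(z)]$,
$$d=\omega\Big(w+\frac{(\zeta-y)^2}{w}\Big)\le\omega\Big(w+\frac{(z-y)^2}{w}\Big)+\frac{3\rho\,\omega}{w}\,d .$$
For $k\ge2H$ we have $\omega/w=O(1)$, so the last term is $O(\rho)d$ and can be absorbed on the left. By concavity, $F(R(z))-F(z)\le F'(z)d\le(1+O(\rho))Ad$. Using $A=2Bkw/\kappa$, we get
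$$\mathbb E_{\text{grid}}\big[F(R(z))-F(z)\big]\le(1+O(\rho))\,\frac{\pi k}{\kappa k'}\,B\big(w^2+(z-y)^2\big).$$
On the other hand, Taylor's theorem gives
$$\Delta+T(z)\ge(1-O(\rho)-o(1))\,B\big(w^2+(z-y)^2\big).$$
Since $\kappa>\pi$, inequality (4) holds once $\rho$ is chosen small and then $k$ is large.

Lemma 12 now gives $L_k(n,p)\le F(\theta_n,p)$. Let $n\to\infty$, and then let $\eta\to0$ and $\kappa\to\pi$.

**Lower bound.** The probability density $f(z)=\frac2\pi(1+z^2)^{-2}$ has mean $0$ and variance $1$, and it satisfies $\frac12\big(\int\sqrt f\big)^2=\pi$.

Fix $0<\kappa'<\kappa<\pi$. Choose an integer $T$ and a partition of $[-T,T]$ into $J$ cells of length $\ell$ such that $\frac12\big(\sum_i\ell\sqrt{f_i}\big)^2>\kappa$, where $f_i$ is the minimum of $f$ on the $i$-th cell. Let $Z$ have density $f$ conditioned on $[-T,T]$. It has mean $0$ and variance $\varsigma^2\le1$.

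For large $k$, every function $R$ with at most $k$ values and $R(Z)\ge Z$ satisfies
$$\mathbb E[R(Z)-Z]\ge\kappa/k.\tag{5}$$
To see this, suppose the interior of cell $i$ contains $k_i$ values of $R$. They cut the cell into $k_i+1$ intervals. On an interval of length $\ell'$, the integral of $R(z)-z$ is at least $\ell'^2/2$. Two applications of the Cauchy–Schwarz inequality give
$$\mathbb E[R(Z)-Z]\ge\sum_i\frac{f_i\,\ell^2}{2(k_i+1)}\ge\frac{\big(\sum_i\ell\sqrt{f_i}\big)^2}{2(k+J)},$$
which proves (5).

Choose $u$ with $\mathcal N(-u)<p$. Consider the program that adds $n$ independent samples distributed as $X=\lceil nZ\rceil/n$, and fails if the sum exceeds $\tau=\varsigma u\sqrt n+1$. Since $X\le Z+1/n$, the central limit theorem shows that its error is at most $p$ for large $n$.

Suppose a budget $b$ is $k$-safe for this program. We define a random path through safe pairs. At the $i$-th sampling, let $g$ be the function given by safety. Draw a fresh copy $Z_i$ of $Z$, and let $X_i=\lceil nZ_i\rceil/n$. Let $R_i$ be the largest outcome with $g(R_i)=g(X_i)$. Continue from the outcome $R_i$, with budget $g(R_i)$.

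Because $g(R_i)=g(X_i)$, the budgets form a supermartingale. The final budget is $1$ whenever $\sum R_i>\tau$. Hence
$$b\ge\Pr\Big[\sum R_i>\tau\Big].$$

Put $D_i=R_i-Z_i\in[0,2T]$. Given the past, $R_i$ is a function of $Z_i$ with at most $k$ values, so (5) gives $\mathbb E[D_i\mid\text{past}]\ge\kappa/k$. Choose $\lambda>0$ with $(1-\lambda T)\kappa>\kappa'$. From $e^{-\lambda D_i}\le1-\lambda(1-\lambda T)D_i$ and Markov's inequality,
$$\Pr\Big[\sum D_i<\kappa'n/k\Big]\le\exp\Big(-\lambda\big((1-\lambda T)\kappa-\kappa'\big)\frac nk\Big).$$
This tends to $0$, because $n/k\to\infty$. By the central limit theorem,
$$b\ge\Pr\Big[\sum Z_i>\tau-\kappa'n/k\Big]-o(1)=\mathcal N(-u+\kappa'\gamma/\varsigma)-o(1)\ge\mathcal N(-u+\kappa'\gamma)-o(1).$$
Letting $-u\uparrow\mathcal N^{-1}(p)$ and $\kappa'\uparrow\pi$ completes the proof. ∎
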